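\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Dephasing laws for quantum dots from elastic LO phonon scattering
summed to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elastic scattering of LO phonons dephases a quantum dot even when real
transitions are blocked, but the decay law has been known only in a
second-cumulant approximation or, for undamped phonons, numerically. We
derive its asymptotic form in the quadratic coupling model, keeping all
cumulants, all carrier states, the Coulomb interaction and a finite phonon
lifetime $\tau_{LO}$. For long-lived phonons the polarization decays as
$\exp[-(t/t_0)^{3/4}]$ and then exponentially, with
$T_2\propto\tau_{LO}^{1/4}$. The photon echo decays as
$\exp[-(t/T_E)^{7/4}]$, with $T_E\propto\tau_{LO}^{4/7}$. All constants are
given in closed form, and the confinement enters only through the
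ground-state densities.
\end{abstract}
\maketitle

The dephasing time of a semiconductor quantum dot (QD) limits its use in
lasers and in coherent control. In bulk polar crystals this time is largely
set by absorption and emission of LO phonons. In a QD these processes are
blocked unless a level spacing matches the phonon energy. Four-wave mixing
nevertheless shows subpicosecond dephasing at room temperature~\cite{Borri}.

Uskov {\it et al.}~\cite{Uskov} attributed this to elastic collisions.
Virtual transitions to excited states generate a coupling quadratic in the
phonon field. Its second cumulant gives, for long-lived phonons, a Gaussian
decay followed by an exponential one with a rate proportional to
$\tau_{LO}$. Muljarov and Zimmermann showed that the cumulant series cannot
be truncated: with a few levels and undamped phonons the exact polarization
does not decay at all~\cite{Comment}. They then found numerically that the
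decay returns, in a nonexponential form, when all exciton states are
included~\cite{MZ,MZ2}. These works, the closest to ours, give no decay law,
and they leave out phonon damping, the Coulomb interaction and the echo.
Damping has been treated exactly for a single quadratically coupled
vibration~\cite{Krivoglaz,Clerk}.

In this work we obtain the decay laws with all states and with damping. The
physical picture is simple. An exciton binds infinitely many LO
modes~\cite{Dean,MZ}, whose frequency shifts $\lambda_j$ accumulate at zero.
At time $t$ only the modes with $|\lambda_j|t\gtrsim1$ have dephased the
transition, and their number turns out to grow as $t^{3/4}$. Damping stops
this growth at $t\sim\tau_{LO}$, but it also lets each of these modes change
its occupation. An echo is sensitive only to those changes.

We set $\hbar=1$, and write $\omega$ for the LO frequency,
$\gamma=1/(2\tau_{LO})$, $n=1/(e^{\omega/k_BT}-1)>0$ and $\nu=2n+1$. The
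electron and the hole have masses $m_e$ and $m_h$. They move in
three-dimensional potentials that are locally bounded and bounded below.
Hard walls, a continuum of unbound states and the Coulomb attraction are all
allowed. We assume that the pair has an isolated nondegenerate ground state
$\Psi({\bf r}_e,{\bf r}_h)$, with one-particle densities $\rho_e$ and
$\rho_h$. Let $h\ge0$ be the pair Hamiltonian measured from this state, and
let $P=1-|\Psi\rangle\langle\Psi|$.

A phonon mode $\phi({\bf r})$ creates the Fr\"ohlich potential $V$, which
acts on the ground state through an operator $B$:
\begin{equation}
V=\frac{g}{|{\bf p}|}\,\phi,\qquad
B\phi=[V({\bf r}_e)-V({\bf r}_h)]\Psi,\qquad
g^2=\frac{e^2\omega}{2\epsilon_0}
\Big(\frac1{\epsilon_\infty}-\frac1\epsilon\Big),
\end{equation}
where ${\bf p}=-i\nabla$. The kernel of the quadratic coupling is
\begin{equation}
K=2B^\dagger P\,\frac{h}{h^2-\varpi^2}\,B .
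\label{K}
\end{equation}
The choice $\varpi=0$ is the model of Ref.~\cite{Uskov}. The choice
$\varpi=\omega$, with $\omega$ outside the spectrum of $h$, is that of
Ref.~\cite{MZ}. We treat both. In a real orthonormal eigenbasis,
$K\phi_j=\Lambda_j\phi_j$, the exciton adds to the phonon Hamiltonian the
term
\begin{equation}
\hat H=\sum_j\Big[f_j(b_j+b_j^\dagger)
-\tfrac12\Lambda_j(b_j+b_j^\dagger)^2\Big],\qquad
f_j=\langle\Psi|B\phi_j\rangle .
\label{H}
\end{equation}
We assume that the lattice stays stable, $\Lambda_j<\omega/2$. Mode $j$ then
has the frequency
$\Omega_j=(\omega^2-2\omega\Lambda_j)^{1/2}\equiv\omega-\lambda_j$ in the
excited dot. Each mode is damped by its own reservoir, which adds
$-\gamma b_j+\sqrt{2\gamma}\,\xi_j(t)$ to $\dot b_j$. Here $\xi_j$ is
bosonic white noise of occupation $n$~\cite{GC}. In the empty dot the phonon
field is therefore Gaussian, with the propagator
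$e^{-\gamma|t|}[(n+1)e^{-i\omega|t|}+ne^{i\omega|t|}]$ used in
Ref.~\cite{Uskov}.

Let $U_1$ and $U_0$ be the evolution operators of phonons and reservoirs
with and without the exciton. The linear polarization, and the two-pulse
echo amplitude for pulse delay $t$, are the thermal averages
\begin{equation}
A(t)=\langle U_0^\dagger(t,0)U_1(t,0)\rangle,\qquad
R(t)=\big\langle[U_0(2t,t)U_1(t,0)]^\dagger\,U_1(2t,t)U_0(t,0)\big\rangle .
\end{equation}

Our results involve the dot only through the number
\begin{equation}
W=\frac{(2g)^{3/2}}{6\pi^2}\int w^{3/4}\,d^3r,\qquad
w=m_e\rho_e+m_h\rho_h .
\label{W}
\end{equation}
Fix the dot and the temperature, and let $t\to\infty$ and $\gamma\to0$ in
any manner, $\gamma=0$ included. Then
\begin{equation}
-\ln|A(t)|\sim W\,t^{3/4}\,\Phi(\gamma t),\qquad
\Phi(z)=\frac34\int_0^\infty\ell(x,z)\,\frac{dx}{x^{7/4}},
\label{main}
\end{equation}
where $\sim$ means that the ratio tends to one, and
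\begin{equation}
\ell(x,z)=\ln\Big|\cosh\zeta+\Big(z-\frac{i\nu x}2\Big)
\frac{\sinh\zeta}{\zeta}\Big|-z,\qquad
\zeta^2=z^2-\frac{x^2}4-i\nu zx .
\label{ell}
\end{equation}
Put $c_*=\Gamma(\frac14)\cos\frac{3\pi}8\simeq1.387$ and
${\rm Li}_{1/4}(x)=\sum_{m\ge1}x^m/m^{1/4}$. The two ends of the crossover
(\ref{main}) are
\begin{align}
\gamma t\to0:&\quad -\ln|A|\sim(t/t_0)^{3/4},&
t_0^{-3/4}&=c_*\,{\rm Li}_{1/4}(e^{-\omega/k_BT})\,W,
\label{t0}\\
\gamma t\to\infty:&\quad -\ln|A|\sim t/T_2,&
\frac1{T_2}&=\frac{3\pi\,n(n+1)}{8\sin(3\pi/8)}\;
{}_2F_1\big(\tfrac78,\tfrac58;2;1-\nu^2\big)\,\frac{W}{\tau_{LO}^{1/4}} .
\label{T2}
\end{align}
For $\gamma=0$, Eq.~(\ref{t0}) shows that $A$ decays faster than any power.
The absorption spectrum is thus infinitely differentiable, which proves the
continuous broadening seen numerically in Ref.~\cite{MZ}.

That decay is reversible, however: the echo $R_0$ of undamped phonons
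satisfies $\inf_t|R_0(t)|>0$. With damping, for $\gamma\to0$ at fixed
$t/T_E$,
\begin{equation}
\frac{|R(t)|}{|R_0(t)|}\to\exp\big[-(t/T_E)^{7/4}\big],\qquad
T_E=\Big[\frac{7\,\tau_{LO}}{16\,c_*\,n(n+1)\,W}\Big]^{4/7}.
\label{echo}
\end{equation}

The derivation has four steps. We first count the bound modes. Next we bound
the effect of the terms in Eq.~(\ref{H}) that change the phonon number. We
then solve the remaining single-mode problem, and finally sum over the
modes. Below, $C$ denotes constants that may depend on the dot and on $T$,
but not on $j$, $\gamma$ or $t$.

The first step is to show that
\begin{equation}
N(\lambda)\equiv\#\{j:|\lambda_j|>\lambda\}\sim W\lambda^{-3/4}
\qquad(\lambda\to0).
\label{Weyl}
\end{equation}
Let $s_j$ denote singular values. Let $\Sigma$ be the class of operators
with $s_j=O(j^{-2/3})$, and $\Sigma^0$ the class with $s_j=o(j^{-2/3})$. We
use three known facts.

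(a) For $\alpha>0$, the existence and value of $\lim j^\alpha s_j$ are
unaffected by a perturbation with $s_j=o(j^{-\alpha})$, and they pass to
limits in the quasinorm $\sup_jj^\alpha s_j$. Also
$s_{j+k-1}(XY)\le s_j(X)s_k(Y)$, so a compact operator times an element of
$\Sigma$ lies in $\Sigma^0$~\cite{BSbook}.

(b) Let $\chi_{\bf k}$ and $G_{\bf k}$ be the $L^2$ norms of two functions
on the unit cubes ${\bf k}\in\mathbb Z^3$. Then~\cite{Simon}
\[
\sup_jj^{2/3}s_j[\chi({\bf r})G({\bf p})]\le
C\,\|\chi_{\bf k}\|_{\ell^{3/2}}\,\|G_{\bf k}\|_{\ell^{3/2}_{\rm weak}} .
\]

(c) Let $\chi$ be smooth with compact support, and let ${\bf G}$ be a smooth
vector-valued classical symbol with $|{\bf G}|\sim p^{-2}$ at infinity. The
number of singular values of $\chi({\bf r}){\bf G}({\bf p})$ above $s$ is
then asymptotic, as $s\to0$, to the phase-space volume
$(6\pi^2)^{-1}s^{-3/2}\int|\chi|^{3/2}d^3r$~\cite{BS}. By (a), (b) and
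approximation, this extends to all $\chi$ with $\chi_{\bf k}\in\ell^{3/2}$
and to ${\bf G}={\bf p}/[|{\bf p}|(1+p^2)]$.

We remove the sum over excited states in Eq.~(\ref{K}) by an approximate
version of the Dalgarno--Lewis method~\cite{DL}. Put
\[
u=(1+p^2)^{-1}V,\qquad Y=2m_eu({\bf r}_e)-2m_hu({\bf r}_h).
\]
Then $\nabla u=ig{\bf G}\phi$. The symbols that map $\phi$ to $u$ and to
$\nabla u$ are square integrable, so $u$ and $\nabla u$ are bounded. Hence
$Y\Psi$ has finite energy and obeys any hard-wall condition. From $h\Psi=0$
and $V=u-\nabla^2u$ we get the exact identity
\begin{equation}
B\phi=h(Y\Psi)+Z\phi,\qquad
Z\phi=[u({\bf r}_e)-u({\bf r}_h)]\Psi
+2\nabla u({\bf r}_e)\!\cdot\!\nabla_e\Psi
-2\nabla u({\bf r}_h)\!\cdot\!\nabla_h\Psi .
\label{DLid}
\end{equation}

Write ${\bf x}=({\bf r}_e,{\bf r}_h)$. Since the ground state is isolated,
$e^{2\delta|{\bf x}|}\Psi$ and $e^{2\delta|{\bf x}|}\nabla\Psi$ are square
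integrable for some $\delta>0$~\cite{Agmon}. Let $\chi^2$ be the sum of the
two one-particle marginals of
$e^{2\delta|{\bf x}|}(|\Psi|^2+|\nabla\Psi|^2)$. Then $\chi_{\bf k}$ decays
exponentially, and
\[
\|e^{\delta|{\bf x}|}Z\phi\|^2+\|e^{\delta|{\bf x}|}Y\Psi\|^2
\le C\int\chi^2\,(|u|^2+|\nabla u|^2)\,d^3r .
\]
By (b), both maps of $\phi$ on the left belong to $\Sigma$. The operator
$(h+1)^{-1/2}e^{-\delta|{\bf x}|}$ is compact by Rellich's theorem, and $h$
has a gap on the range of $P$. Hence $Ph^{-1/2}Z\in\Sigma^0$.
Equation~(\ref{DLid}) now shows that $L=Ph^{-1/2}B$ equals the map
$\phi\mapsto h^{1/2}Y\Psi$ up to an element of $\Sigma^0$. The norm of the
latter follows from the $f$-sum rule, in which all potentials cancel:
\begin{equation}
\|h^{1/2}Y\Psi\|^2=\sum_{c=e,h}\frac1{2m_c}\int|\nabla_cY|^2|\Psi|^2d^6x
=2g^2\,\|\sqrt w\,{\bf G}\phi\|^2 .
\end{equation}
By (a) and (c), the number of eigenvalues of $2L^\dagger L$ above $\lambda$
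is asymptotic to $W\lambda^{-3/4}$. For $\varpi=0$ this operator is $K$.

For $\varpi=\omega$ we have
$K-2L^\dagger L=2\omega^2L^\dagger(h^2-\omega^2)^{-1}L$. Here
$(h^2-\omega^2)^{-1}L\in\Sigma^0$, because
$(h^2-\omega^2)^{-1}h^{1/2}e^{-\delta|{\bf x}|}$ is compact. The difference
therefore has $s_j=o(j^{-4/3})$ and does not affect the count. Since
$\lambda_j=\Lambda_j+O(\Lambda_j^2)$, Eq.~(\ref{Weyl}) follows. Sobolev's
inequality shows that $B$ is bounded, and
$\sum_jf_j^2=\|B^\dagger\Psi\|^2$. Thus we also have
\begin{equation}
\sum_j\varepsilon_j<\infty,\qquad
\varepsilon_j=|\Lambda_j|/\omega+f_j^2/\omega^2 .
\label{eps}
\end{equation}

In the second step we use the factorization $A=\prod_ja_j$,
$R=\prod_jr_j$. Let $a_j^{\rm s}$ and $r_j^{\rm s}$ be the corresponding
factors for the secular coupling $-\lambda_jb_j^\dagger b_j$, and let
$r_{j0}$ be $r_j$ at $\gamma=0$. Note that $r_j^{\rm s}=1$ at $\gamma=0$,
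since the two secular Hamiltonians commute. We claim that
\begin{align}
\big|\ln|a_j/a_j^{\rm s}|\big|+\big|\ln|r_j/r_j^{\rm s}|\big|
&\le C\varepsilon_j(1+\gamma t),
\label{cmp1}\\
\big|\ln|r_j/r_{j0}|\big|+\big|\ln|r_j^{\rm s}|\big|
&\le C\sqrt{\gamma t}\qquad(\gamma t\le1).
\label{cmp2}
\end{align}

To prove this we drop the index $j$. Each signal compares two histories, ket
and bra, of duration $\theta=t$ or $2t$. Along either one the equations for
the two quadratures of $b$ are linear. Their undamped homogeneous propagator
$M(s,s')$ is a rotation in the empty dot. Over a time $s$ in the excited dot
it is
\[
\begin{pmatrix}\cos\Omega s&(\omega/\Omega)\sin\Omega s\\
-(\Omega/\omega)\sin\Omega s&\cos\Omega s\end{pmatrix}.
\]
The secular model replaces this by the rotation through $\Omega s$. A
history has at most two segments, and the $\Omega_j$ lie in a compact subset
of $(0,\infty)$. Hence $\|M\|\le C$ and
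$\|M-M^{\rm s}\|\le C\varepsilon$ at all times.

Damping turns $M$ into $M_\gamma=e^{-\gamma(s-s')}M$ for $s\ge s'$; we set
$M_\gamma=0$ for $s<s'$. The outgoing reservoir field is
$\xi_{\rm out}=\xi-\sqrt{2\gamma}\,b$~\cite{GC}. The full evolution thus
maps $(b(0),\xi)$ to $(b(\theta),\xi_{\rm out})$ by a symplectic operator
$\mathcal S$ followed by a shift $d$:
\begin{equation}
\mathcal S=\begin{pmatrix}
M_\gamma(\theta,0)&\sqrt{2\gamma}\,M_\gamma(\theta,s')\\
-\sqrt{2\gamma}\,M_\gamma(s,0)&\ \delta(s-s')-2\gamma M_\gamma(s,s')
\end{pmatrix},\qquad
d=\begin{pmatrix}\beta(\theta)\\-\sqrt{2\gamma}\,\beta(s)\end{pmatrix}.
\label{S}
\end{equation}
Here $\beta(s)$ is the displacement driven by $f$, which is absent in the
secular model. It obeys $|\beta|\le C|f|/\omega$, because
$|\int_0^se^{(i\Omega-\gamma)s'}ds'|\le2/\Omega$.

The operator norm of $\mathcal S$ is at most $C$ by Schur's test, and
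$\mathcal S^{-1}$ has the same norm since $\mathcal S$ is symplectic.
Integrating the squared kernels in Eq.~(\ref{S}) shows that a change
$\Delta M$ produces, in the Hilbert--Schmidt norm,
\[
\|\Delta\mathcal S\|_2^2\le(3+2\gamma\theta)\,\sup\|\Delta M\|_2^2 .
\]
The signal is the thermal average of a Gaussian unitary with linear part
$\mathcal T=\mathcal S_{\rm bra}^{-1}\mathcal S_{\rm ket}$ and shift
$D=\mathcal S_{\rm bra}^{-1}(d_{\rm ket}-d_{\rm bra})$. Consequently
\begin{equation}
\|\mathcal T-1\|_2\le C\sqrt{1+\gamma t},\qquad
\|\mathcal T-\mathcal T^{\rm s}\|_2\le C\varepsilon\sqrt{1+\gamma t},\qquad
\|D\|^2\le C\varepsilon(1+\gamma t).
\label{HS}
\end{equation}

All incoming modes have the same occupation $n$. We pair each with an
auxiliary mode by a two-mode squeezing $\mathcal Q$, which turns the thermal
average into a vacuum average. This replaces $\mathcal T$ by
$\mathcal Q^{-1}(\mathcal T\oplus1)\mathcal Q$ and $D$ by
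$\mathcal Q^{-1}(D\oplus0)$. It preserves Eq.~(\ref{HS}), since
$\|\mathcal Q^{\pm1}\|$ depends only on $n$, and we keep the same symbols.
Let $\mathcal B$ be the block of $\mathcal T$ that mixes creation and
annihilation operators. It is linear in $\mathcal T-1$. The standard overlap
of a displaced squeezed state with the vacuum~\cite{Berezin} gives
\begin{equation}
-\ln|{\rm signal}|=\tfrac14\ln\det(1+\mathcal B^\dagger\mathcal B)
+\tfrac12D^T(1+\mathcal T\mathcal T^T)^{-1}D .
\label{overlap}
\end{equation}
The last term lies between $0$ and $\|D\|^2/2$. For positive operators,
$|\ln\det(1+X)-\ln\det(1+X')|$ is at most the trace norm of $X-X'$. The
first term therefore differs from its secular value by at most
$\frac14(\|\mathcal B\|_2+\|\mathcal B^{\rm s}\|_2)
\|\mathcal B-\mathcal B^{\rm s}\|_2$. With Eq.~(\ref{HS}) this proves
Eq.~(\ref{cmp1}).

For $\gamma t\le1$, switching off the damping changes $\mathcal S$ (in
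Hilbert--Schmidt norm) and $d$ by at most $C\sqrt{\gamma t}$. This is read
off from Eq.~(\ref{S}), using
$|\int_0^s(e^{-\gamma s'}-1)e^{i\Omega s'}ds'|\le2\gamma s/\Omega$ for
$\beta$. The right side of Eq.~(\ref{overlap}) is Lipschitz on bounded sets
of $\mathcal T-1$ and $D$, so Eq.~(\ref{cmp2}) follows.

The third step is the secular problem for one mode. The diagonal elements
$\sigma_m$ of the optical coherence in the phonon number basis obey
\[
\dot\sigma_m=i\lambda m\sigma_m
+2\gamma(n+1)[(m+1)\sigma_{m+1}-m\sigma_m]
+2\gamma n[m\sigma_{m-1}-(m+1)\sigma_m],
\]
with $\sigma_m(0)=\pi_m=n^m/(n+1)^{m+1}$. Substitution shows that
$\sigma_m=v^m/(y+v)^{m+1}$, where
\begin{equation}
\dot y=-i\lambda v,\qquad \dot v=i\lambda v-2\gamma(v-ny),\qquad
y(0)=1,\quad v(0)=n .
\label{ode}
\end{equation}
With $\mu=\gamma-i\nu\lambda/2$ and $\kappa^2=\mu^2+n(n+1)\lambda^2$, the
solution is
\begin{equation}
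y=e^{(i\lambda/2-\gamma)t}
\Big[\cosh\kappa t+\frac\mu\kappa\sinh\kappa t\Big],\qquad
v-ny=i\lambda n(n+1)\,e^{(i\lambda/2-\gamma)t}\,\frac{\sinh\kappa t}\kappa .
\label{y}
\end{equation}
Thus $a^{\rm s}=\sum_m\sigma_m=1/y$, and
$-\ln|a^{\rm s}|=\ell(\lambda t,\gamma t)\ge0$. This is the known
single-mode result~\cite{Krivoglaz,Clerk}. Its term of order $\lambda^2$,
summed over modes, is the decay exponent of Ref.~\cite{Uskov}.

In the echo the first interval produces $\sigma_m^*(t)$. By detailed
balance, the second interval multiplies the $m$th element by
$\sigma_m(t)/\pi_m$. Summing the geometric series gives
$1/r^{\rm s}=|y+v|^2/(n+1)-|v|^2/n$. By Eq.~(\ref{ode}), the time derivative
of this expression is $4\gamma|v-ny|^2/[n(n+1)]$. Therefore
\begin{equation}
\frac1{r^{\rm s}}=1+4\gamma n(n+1)\lambda^2\int_0^t e^{-2\gamma s}
\Big|\frac{\sinh\kappa s}{\kappa}\Big|^2ds .
\label{r}
\end{equation}

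To control these formulas uniformly, write
$\kappa=\gamma k-i\nu\lambda/(2k)$ with $k>0$. The equation for $\kappa^2$
becomes
\begin{equation}
\frac{|\lambda|}\gamma=2k\Big(\frac{k^2-1}{\nu^2-k^2}\Big)^{1/2}.
\label{k}
\end{equation}
So $k$ increases from $1$ to $\nu$ with $|\lambda|/\gamma$, and
$k-1\le\min\{2n,\,n(n+1)\lambda^2/2\gamma^2\}$. Equation~(\ref{y}) now reads
\begin{equation}
\ell=\gamma t\,(k-1)+\ln\Big|\frac{1+\eta e^{-2\kappa t}}{1+\eta}\Big|,
\qquad
\eta=\frac{\kappa-\mu}{\kappa+\mu}
=\frac{n(n+1)\lambda^2}{(\kappa+\mu)^2}.
\label{split}
\end{equation}
From $1\le k\le\nu$ we get
$|\kappa+\mu|^2\ge4\gamma^2+(n+1)^2\lambda^2$. Hence $|\eta|\le n/(n+1)$,
and the logarithm in Eq.~(\ref{split}) is bounded in modulus by
$C\min(1,\lambda^2/\gamma^2)$ at all times.

The last step is the sum over modes. Suppose that
$|F_s(x)|\le C\min(x^2,1)$, and that $F_s$ tends to a continuous function
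$F$, locally uniformly, as $s\to\infty$. Then
\begin{equation}
s^{-3/4}\sum_jF_s(s|\lambda_j|)\to
\frac34W\int_0^\infty F(x)\,\frac{dx}{x^{7/4}} .
\label{sum}
\end{equation}
Indeed, Eq.~(\ref{Weyl}) gives $s^{-3/4}N(x/s)\to Wx^{-3/4}$, which handles
any interval $x_1\le x\le x_2$. The bound $N(\lambda)\le C\lambda^{-3/4}$
limits the two remaining parts to $Cx_1^{5/4}$ and $Cx_2^{-3/4}$.

Let first $\gamma t\to z<\infty$. The function $\ell$ is smooth, even in $x$
and zero at $x=0$. By Eq.~(\ref{split}) it is bounded when $\gamma t$ is
bounded. Equation~(\ref{sum}) therefore applies with $s=t$, and gives
$\sum_j\ell(\lambda_jt,\gamma t)\sim Wt^{3/4}\Phi(z)$. The same bounds show
that $\Phi$ is continuous, and it is positive because $\ell\ge0$ does not
vanish identically in $x$. At $z=0$,
\begin{equation}
\ell(x,0)=\sum_{m\ge1}\frac{e^{-m\omega/k_BT}}m\,(1-\cos mx),\qquad
\frac34\int_0^\infty(1-\cos mx)\frac{dx}{x^{7/4}}=c_*m^{3/4},
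\label{cos}
\end{equation}
which yields the constant in Eq.~(\ref{t0}).

Let next $\gamma t\to\infty$. The logarithms in Eq.~(\ref{split}) add up to
$O(\gamma^{-3/4})=o(t\gamma^{1/4})$. To the other term we apply
Eq.~(\ref{sum}) with $s=1/\gamma$ and $F=k-1$. Integration by parts and
Eq.~(\ref{k}) give $\sum_j\ell\sim WJ\gamma^{1/4}t$, where
\begin{equation}
J=\int_1^\nu\frac{dk}{(2k)^{3/4}}\Big(\frac{\nu^2-k^2}{k^2-1}\Big)^{3/8}
=2^{1/4}n(n+1)\int_0^1
\frac{s^{-3/8}(1-s)^{3/8}\,ds}{[1+(\nu^2-1)s]^{7/8}} .
\end{equation}
The second form uses $k^2=1+(\nu^2-1)s$. It is Euler's integral for the
hypergeometric function, and $WJ\gamma^{1/4}$ equals $1/T_2$ of
Eq.~(\ref{T2}). Inserting Eq.~(\ref{split}) in the definition of $\Phi$
gives likewise $\Phi(z)=Jz^{1/4}+O(z^{-3/4})$.

Every sequence of values of $\gamma t$ has a subsequence of one of these two
kinds. Hence Eq.~(\ref{main}) holds for the secular model. By
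Eqs.~(\ref{eps}) and (\ref{cmp1}), the full Hamiltonian changes $\ln|A|$ by
$O(1+\gamma t)$. This is a relative error $O[(\gamma+1/t)^{3/4}]$, so
Eqs.~(\ref{main}), (\ref{t0}) and (\ref{T2}) are proved.

For the echo, Eqs.~(\ref{eps}) and (\ref{cmp1}) at $\gamma=0$ give
$|R_0(t)|\ge\exp(-C\sum_j\varepsilon_j)>0$. At fixed $t/T_E>0$ we have
$t\to\infty$ and $\gamma t\propto\gamma^{3/7}\to0$.
Equations~(\ref{cmp1}) and (\ref{cmp2}) and dominated convergence then give
\[
\Big|\ln|R/R_0|-\sum_j\ln r_j^{\rm s}\Big|
\le C\sum_j\min(\varepsilon_j,\sqrt{\gamma t})\to0 .
\]
In Eq.~(\ref{r}) we have $|\kappa|\ge|\lambda|/2$ and
$0\le{\rm Re}\,\kappa\le\nu\gamma$. As a function of $x=|\lambda|t$, the
quantity $-(\ln r^{\rm s})/(\gamma t)$ is therefore at most
$C\min(x^2,1)$. It tends locally uniformly to $8n(n+1)(1-x^{-1}\sin x)$. We
write $1-x^{-1}\sin x=\int_0^1(1-\cos mx)\,dm$, and use Eq.~(\ref{sum}) and
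the integral in Eq.~(\ref{cos}), which holds for all real $m>0$. The result
is
\begin{equation}
-\sum_j\ln r_j^{\rm s}\sim\tfrac{32}7\,c_*\,n(n+1)\,W\gamma\,t^{7/4}
=(t/T_E)^{7/4},
\end{equation}
and Eq.~(\ref{echo}) is proved.

As an application and an independent check, we take the spherical parabolic
CdSe dot of Ref.~\cite{MZ}, set A. There
$\rho_e=\rho_h=\pi^{-3/2}l^{-3}e^{-r^2/l^2}$, so that
\begin{equation}
W=\frac{(4/3)^{3/2}\pi^{3/8}}{6\pi^2}\,\big[4g^2(m_e+m_h)\,l\big]^{3/4}.
\end{equation}
The parameters are $l=2.5$~nm, $\omega=24$~meV and the Fr\"ohlich constant
$\alpha_e=0.47$, with $g^2=4\pi\alpha_e\omega^2(2m_e\omega)^{-1/2}$. The
level spacings and lengths quoted in Ref.~\cite{MZ} correspond to
$m_e=0.13\,m_0$ and $m_h=0.45\,m_0$. These values give
$W\simeq6.6$~meV$^{3/4}$. At 150~K the polylogarithm in Eq.~(\ref{t0})
equals $0.180$, and $t_0\simeq0.34$~ps. The leading law then predicts
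$\log_{10}|A|\simeq-31$ at $t=100$~ps, with no adjustable parameter. The
amplitude reported from the numerical solution in Ref.~\cite{MZ} is
$10^{-30}$.

The results have a definite range of validity. They are exact asymptotic
statements about Eq.~(\ref{H}), which is itself of second order in the
Fr\"ohlich coupling. Equation~(\ref{main}) describes the tail of the
polarization. The initial decay depends on the individual strongest modes,
so $2/T_2$ need not equal the width at half maximum. The powers of
$\tau_{LO}$ require many active modes, $W\gamma^{-3/4}\gg1$. For
$\tau_{LO}=1.5$~ps this number is about 20 in the CdSe dot. In the GaAs
cylinder of Ref.~\cite{Uskov} it is below 7, and there one should use
Eqs.~(\ref{y}) and (\ref{r}) mode by mode. Finally, the active modes have
wave numbers up to about $[4g^2w\min(t,\tau_{LO})]^{1/4}$. Phonon dispersion
and band nonparabolicity must be negligible on that scale. The comparison at
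100~ps therefore tests the solution of the model rather than the real
material.

Stretched exponentials produced by a power-law distribution of couplings are
familiar from the statistical theory of pressure broadening~\cite{Anderson}.
The additional power of $t$ in an echo is familiar from spectral diffusion
among spins~\cite{KA}. In those problems the distribution comes from
randomly placed perturbers. Here it arises in a single dot without disorder.
The Fr\"ohlich coupling and the carrier recoil each supply a factor $q^{-2}$
to the frequency shift of a mode of wave number $q$, while the number of
modes grows as $q^3$.

We turn last to size and shape. Stretching the densities along any axes
multiplies $W$ by the fourth root of the change in volume. For uncorrelated
carriers in a hard-wall cylinder, $W$ thus depends on the volume but not on
the aspect ratio. For equal electron and hole densities of linear size $l$,
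the rates $1/t_0$, $1/T_2$ and $1/T_E$ scale as the powers $1$, $3/4$ and
$3/7$ of $(m_e+m_h)\,l$. Level spacings and the wetting layer have no effect
on these rates, except through $\rho_e$ and $\rho_h$. This is consistent
with the observation in Ref.~\cite{MZ2} that truncating a parabolic
potential hardly changes the linewidth.

In conclusion, we have derived the asymptotic dephasing laws of the
quadratic LO phonon model to all orders in the cumulant expansion. Undamped
phonons give a stretched exponential with exponent $3/4$, which an echo
reverses. A long but finite phonon lifetime gives a final polarization decay
rate proportional to $\tau_{LO}^{-1/4}$ and an echo decay rate proportional
to $\tau_{LO}^{-4/7}$. Both are parametrically larger than the rate of order
$1/\tau_{LO}$ that any finite set of levels can produce, and both are fixed
by the single ground-state integral (\ref{W}).

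\begin{thebibliography}{99}
\bibitem{Borri} P.~Borri {\it et al.}, Phys. Rev. B {\bf 60}, 7784 (1999).
\bibitem{Uskov} A.~V.~Uskov, A.-P.~Jauho, B.~Tromborg, J.~M{\o}rk, and
R.~Lang, Phys. Rev. Lett. {\bf 85}, 1516 (2000).
\bibitem{Comment} E.~A.~Muljarov and R.~Zimmermann, Phys. Rev. Lett.
{\bf 96}, 019703 (2006).
\bibitem{MZ} E.~A.~Muljarov and R.~Zimmermann, Phys. Rev. Lett. {\bf 98},
187401 (2007); numbers are quoted from arXiv:cond-mat/0605545.
\bibitem{MZ2} E.~A.~Muljarov and R.~Zimmermann, arXiv:0711.4274.
\bibitem{Krivoglaz} M.~A.~Ivanov, L.~B.~Kvashnina, and M.~A.~Krivoglaz,
Sov. Phys. Solid State {\bf 7}, 1652 (1966); M.~I.~Dykman and
M.~A.~Krivoglaz, Fiz. Tverd. Tela {\bf 29}, 368 (1987).
\bibitem{Clerk} A.~A.~Clerk and D.~W.~Utami, Phys. Rev. A {\bf 75}, 042302
(2007).
\bibitem{Dean} P.~J.~Dean, D.~D.~Manchon, Jr., and J.~J.~Hopfield, Phys.
Rev. Lett. {\bf 25}, 1027 (1970). A one-carrier static operator of the form
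(\ref{K}) also governs the fluctuations of a confined strongly coupled
polaron; see R.~L.~Frank and R.~Seiringer, arXiv:1902.02489.
\bibitem{GC} C.~W.~Gardiner and M.~J.~Collett, Phys. Rev. A {\bf 31}, 3761
(1985).
\bibitem{BSbook} M.~Sh.~Birman and M.~Z.~Solomyak, {\it Spectral Theory of
Self-Adjoint Operators in Hilbert Space} (Reidel, Dordrecht, 1987),
Chap.~11.
\bibitem{Simon} B.~Simon, {\it Trace Ideals and Their Applications}, 2nd
ed. (AMS, Providence, 2005), Chap.~4; M.~Sh.~Birman, G.~E.~Karadzhov, and
M.~Z.~Solomyak, Adv. Soviet Math. {\bf 7}, 85 (1991).
\bibitem{BS} M.~Sh.~Birman and M.~Z.~Solomyak, Vestnik Leningrad. Univ.,
No.~13, 13 (1977). Their Weyl law for pseudodifferential operators of
negative order is applied here to $\chi{\bf G}{\bf G}^\dagger\chi^*$, whose
principal symbol has the single nonzero eigenvalue $|\chi|^2p^{-4}$.
\bibitem{DL} A.~Dalgarno and J.~T.~Lewis, Proc. R. Soc. London A {\bf 233},
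70 (1955).
\bibitem{Agmon} S.~Agmon, {\it Lectures on Exponential Decay of Solutions
of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{Berezin} F.~A.~Berezin, {\it The Method of Second Quantization}
(Academic, New York, 1966). Quadratures are normalized to vacuum variance
$1/2$. Equation~(\ref{overlap}) is the sum of the one-mode formulas over
independent squeezed modes, whose squeezing parameters have the singular
values of $\mathcal B$ as their hyperbolic sines.
\bibitem{Anderson} P.~W.~Anderson, Phys. Rev. {\bf 86}, 809 (1952).
\bibitem{KA} J.~R.~Klauder and P.~W.~Anderson, Phys. Rev. {\bf 125}, 912
(1962); P.~Hu and S.~R.~Hartmann, Phys. Rev. B {\bf 9}, 1 (1974).
\end{thebibliography}
\end{document}
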